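\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem*{thmBp}{Theorem B$'$}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cK}{\mathcal K}
\newcommand{\Hol}{C_b^{0,\alpha}(M)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

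\begin{document}

\title{Ergodic optimization for the Teichm\"uller flow}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37A99; Secondary: 37D40, 37C50, 32G15.}
\keywords{Teichm\"uller flow, translation surface, pseudo-Anosov map, maximizing measure, typical periodic optimization}

\begin{abstract}
We prove the typical periodic optimization conjecture for the Teichm\"uller geodesic flow, on every component of a stratum and every $\mathrm{SL}_2(\R)$-orbit closure. In the bounded H\"older, Lipschitz and $C^1$ classes, an open dense set of functions have a unique maximizing measure, carried by the closed orbit of a pseudo-Anosov map. No condition at infinity is imposed. The proof selects a closed orbit by penalising the logarithm of the period, and needs neither a sub-action nor a symbolic coding. We also show that the probabilistic form of the conjecture fails for bounded H\"older functions: the existence of a maximizing measure is not prevalent.
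\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the maximizing measures of the Teichm\"uller geodesic flow
\[
g_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad t\in\R,
\]
acting on a space $M$ of translation surfaces of area one. Throughout, $M$ is an \emph{affine invariant manifold}, with the Avila--Gou\"ezel--Yoccoz metric $d$ (see Section~\ref{s:flow}). This class includes all $\mathrm{SL}_2(\R)$-orbit closures, and all components of strata of abelian or quadratic differentials.

Write $\cM$ for the set of flow-invariant Borel probability measures on $M$. If $\phi\colon M\to\R$ is continuous and bounded above, its \emph{ergodic supremum} is
\[
\beta(\phi)\coloneqq\sup_{\mu\in\cM}\int\phi\dd\mu ,
\]
and a measure attaining it is called \emph{$\phi$-maximizing}. The simplest members of $\cM$ are the measures $\mu_O$ carried by closed orbits $O$, which correspond to pseudo-Anosov maps.

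Hunt \& Ott \cite{HO96} predicted that, for a chaotic system, a typical regular function is maximized on a periodic orbit. Yuan \& Hunt \cite{YH99} gave the prediction a topological form for uniformly hyperbolic maps. Its extension to more general chaotic systems is known as the \emph{typical periodic optimization} (TPO) conjecture (see \cite{Boc18,Je19}).

We settle this conjecture for the Teichm\"uller flow, where to our knowledge no case was known. There are two obstacles. The space $M$ is not compact, so a bounded Lipschitz function may have no maximizing measure. Moreover the flow is not uniformly hyperbolic, so the error made in closing up an orbit segment need not stay bounded during long visits to the thin part of $M$.

\subsection{Main results}

Fix $\alpha\in(0,1]$. For $\phi\colon M\to\R$ put
\[
\abs{\phi}_\alpha\coloneqq\sup_{0<d(x,y)\le1}\frac{\abs{\phi(x)-\phi(y)}}{d(x,y)^\alpha},
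\qquad \norm{\phi}_\alpha\coloneqq\norm{\phi}_\infty+\abs{\phi}_\alpha .
\]
Let $\Hol$ be the Banach space on which $\norm{\cdot}_\alpha$ is finite. Let $\cP^\alpha$ be the larger class of \emph{potentials}: functions that are bounded above and have $\abs{\phi}_\alpha<\infty$. We say that $\phi\in\cP^\alpha$ has a \emph{gap at infinity} if $\beta_\infty(\phi)<\beta(\phi)$, where
\[
\beta_\infty(\phi)\coloneqq\inf\{\beta(\phi-h): h\text{ is Lipschitz with compact support}\}.
\]
For example, there is a gap whenever $\limsup_{x\to\infty}\phi(x)<\beta(\phi)$. Our first theorem says that a gap confines all maximizing measures to one compact set.

\begin{thmx}[Compact support]\label{t:A}
A potential $\phi\in\cP^\alpha$ has a gap at infinity if and only if there are a compact set $K\subseteq M$ and $c>0$ such that
\[
\int\phi\dd\mu\le\beta(\phi)-c\,\mu(M\smallsetminus K)\qquad\text{for all }\mu\in\cM .
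\]
In this case $\phi$ has a maximizing measure, and all its maximizing measures are supported in $K$.
\end{thmx}

The main result needs no hypothesis at infinity. Let $C^1_b(M)\subseteq C_b^{0,1}(M)$ be the closed subspace of $C^1$ functions.

\begin{thmx}[TPO for the Teichm\"uller flow]\label{t:B}
Each of the spaces $\Hol$, $0<\alpha\le 1$, and $C^1_b(M)$ contains an open dense subset whose members have a unique maximizing measure, supported on a closed orbit.
\end{thmx}

In fact the required perturbation can be taken smooth and compactly supported, and the potential may be unbounded below (Theorem~B$'$ in Section~\ref{s:TPO}).

The probabilistic form of the conjecture is usually expressed through prevalence \cite{HSY92}. A Borel subset of a Banach space is \emph{shy} if some compactly supported Borel probability measure vanishes on all its translates. A set is \emph{prevalent} if its complement lies in a shy set. Here the answer is negative.

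\begin{thmx}[Failure of prevalence]\label{t:C}
Every compact subset of $\Hol$ has a translate consisting of functions with no maximizing measure. In particular, periodic optimization is not prevalent in $\Hol$.
\end{thmx}

We do not treat the $C^r$ topologies with $r\ge2$, or prevalence among potentials with a gap at infinity.

TPO was proved for expanding maps by Contreras \cite{Co16}, following \cite{CLT01,BQ07,Mo08,QS12}. Huang, Lian, Ma, Xu \& Zhang proved it for uniformly hyperbolic maps \cite{HLMXZa} and for Axiom~A flows \cite{HLMXZb}. Huang, Jenkinson, Xu \& Zhang \cite{HJXZ26} extended it to many subshifts, and showed that density of periodic measures does not imply it. Prevalence was established for subshifts of finite type by Hao, Koval \& Li \cite{HKL26}. All these phase spaces are compact.

On noncompact spaces, criteria for the existence of maximizing measures are due to Jenkinson, Mauldin \& Urba\'nski \cite{JMU06} for countable Markov shifts, and to Riquelme \& Velozo \cite{RV20} for geodesic flows in negative curvature. The closest work to ours is that of Huang, Jenkinson, Xu, Xu \& Zhang \cite{HJXXZ26}. They prove that countable Markov shifts have TPO, while prevalence fails when infinitely many states occur in periodic orbits. Coding the Teichm\"uller flow does not reduce Theorem~\ref{t:B} to their result, because a Lipschitz perturbation on a coding space need not define a continuous function on $M$. We do use two ideas found in their paper. One is to raise the potential slightly on a large set so that long excursions become unprofitable. The other is to disprove prevalence by translating compact sets.

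The proof of Theorem~\ref{t:A} rests on a closing lemma whose error is proportional to the longest excursion, with a coefficient that can be made small. Related closing lemmas appear in \cite{Ha10,EMR19,Fr18}. We derive the version we need from estimates of Forni \cite{Fo02} and Avila \& Gou\"ezel \cite{AG13}.

For Theorem~\ref{t:B} we subtract a small multiple of the distance to a closed orbit, as in \cite{CLT01,QS12,Co16}, and we cut closed orbits at near returns, as in \cite{HLMXZa}. The new step is the choice of orbit. We take a closed orbit $O$ that maximizes
\[
\int\phi\dd\mu_O-\gamma\log(\text{period of }O)
\]
for a small $\gamma>0$. Such an orbit cannot return very close to itself, since cutting it would improve this quantity. The same holds for its best competitors after the perturbation. A packing argument then shows that these competitors are hardly longer than $O$, and an induction on the period eliminates them. This replaces both the Ma\~n\'e lemma and the approximation theorem of Bressaud \& Quas \cite{BQ07}.

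\subsection{Organisation of the article}
Section~\ref{s:notation} fixes notation. Section~\ref{s:flow} recalls the facts we use about the flow and proves the closing lemma. Theorem~\ref{t:A} is proved in Section~\ref{s:max}, and Theorems~\ref{t:B} and~\ref{t:C} in Section~\ref{s:TPO}. The appendix contains two lemmas about a single closed orbit, which give openness and allow the perturbation to be smooth.

\section{Notation}\label{s:notation}

A \emph{segment} $(x,T)$, with $T\ge0$, is the path $t\mapsto g_tx$ on $[0,T]$, and we write $\int_{(x,T)}f\coloneqq\int_0^Tf(g_tx)\dd t$. For compact $K\subseteq M$, let $\tau_K(x,T)$ be the total time that this segment spends in $K$, and put
\[
\norm{f}_{\alpha,K}\coloneqq\abs{f}_\alpha+\sup_K\abs{f}.
\]
An \emph{excursion from $K$} is a segment of positive length that meets $K$ exactly at its two endpoints.

A \emph{loop} of length $\abs{P}>0$ is a map $P\colon\R/\abs{P}\Z\to M$ with $P(t)=g_tP(0)$. Its length need not be the least period. We write
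\[
\int_Pf\coloneqq\int_0^{\abs{P}}f(P(t))\dd t,\qquad A_P(f)\coloneqq\frac1{\abs{P}}\int_Pf=\int f\dd\mu_P ,
\]
and also denote the image of $P$ by $P$. We fix a base point $o\in M$. Unless another centre is specified, a \emph{ball} in $M$ is a closed ball centred at $o$. The imaginary unit is $\ii$. The letters $C$ and $c$ denote positive constants that may change from line to line.

\section{The Teichm\"uller flow}\label{s:flow}

\subsection{Affine invariant manifolds}
Let $\cT$ be the space of marked translation structures on a closed surface $S$, with prescribed cone angles on a nonempty finite set $\Sigma$. The period map $\Phi\colon\cT\to H^1(S,\Sigma;\CC)$ is a local diffeomorphism. If $\Phi(x)=a+\ii b$ with $a,b$ real, then
\[
\Phi(g_tx)=e^ta+\ii e^{-t}b,\qquad \operatorname{area}(x)=\langle a,b\rangle,
\]
where $\langle\cdot,\cdot\rangle$ is the intersection pairing.

By Eskin, Mirzakhani \& Mohammadi \cite{EM18,EMM15}, every $\mathrm{GL}_2^+(\R)$-orbit closure in a stratum is the image of a properly immersed orbifold $Y/\Gamma$ of the following kind. The manifold $Y$ is connected and equivariantly immersed in $\cT$. The map $\Phi$ sends it locally diffeomorphically to $V\otimes\CC$, for a subspace $V\subseteq H^1(S,\Sigma;\R)$. Finally, $\Gamma$ is a group of mapping classes acting properly discontinuously on $Y$.

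Let $Y_1\subseteq Y$ be the locus of area one. We call $M\coloneqq Y_1/\Gamma$ an \emph{affine invariant manifold}, and we allow $\Gamma$ to be replaced by a subgroup of finite index. Quadratic differentials are included by passing to orientation double covers (see \cite[Section~2]{AG13}). A function on $M$ is smooth if its lift to $Y_1$ is smooth.

The Avila--Gou\"ezel--Yoccoz norm of $v\in H^1(S,\Sigma;\CC)$ at $x$ is
\begin{equation}\label{e:AGY}
\norm{v}_x\coloneqq\sup_{\mathfrak s}\frac{\abs{v(\mathfrak s)}}{\abs{\Phi(x)(\mathfrak s)}},
\end{equation}
where $\mathfrak s$ runs over the saddle connections of $x$. We denote by $d$ the resulting path metric on $Y_1$ and its quotient on $M$. We use the following known facts.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F1} The norm \eqref{e:AGY} is continuous and defines a complete Finsler metric on $\cT$ \cite[Section~2.2]{AGY06}. If $x,y$ are joined by a path of length $\ell$, then $\norm{v}_y\le e^\ell\norm{v}_x$ \cite[Proposition~5.5]{AG13}. By properness, $Y$ is complete and balls in $M$ are compact. They are also connected.

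\item\label{F2} Orbits have unit speed, and $d(g_tx,g_ty)\le e^{2\abs t}d(x,y)$. For real $v$, both $\norm{e^{-t}v}_{g_tx}$ and $\norm{e^{-t}v}_{g_{-t}x}$ are nonincreasing in $t$. These statements follow directly from \eqref{e:AGY}.

\item\label{F3} For each compact $K\subseteq M$ there is $T_K>0$ with the following property. Suppose that $x$ and $g_tx$ lie over $K$, that $\tau_K(x,t)\ge T_K$, and that $\Phi(x)=a+\ii b$. Then $\norm{e^{-t}w}_{g_tx}\le\frac12\norm{w}_x$ for all real $w$ with $\langle a,w\rangle=0$. See \cite[Proposition~4.3]{AG13}, which is based on \cite{Fo02}.

\item\label{F4} The space $M$ is not compact, and some measure in $\cM$ has full support \cite{EMM15}. Hence recurrent points are dense.

\item\label{F5} Up to translation of the parameter, there are finitely many loops of length at most any given number. This is the finiteness of pseudo-Anosov conjugacy classes of bounded stretch factor \cite[Theorem~14.9]{FM12}. In particular, all loops have length at least some $t_{\min}>0$.
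\end{enumerate}

Cut an orbit at the first times when $\tau_K$ reaches the multiples of $T_K$. At these times the orbit is in $K$, so \ref{F2} and \ref{F3} give
\begin{equation}\label{e:contract}
\norm{e^{-t}w}_{g_tx}\le2^{-\lfloor\tau_K(x,t)/T_K\rfloor}\norm{w}_x
\end{equation}
for $x$ over $K$, all $t\ge0$, and $\langle a,w\rangle=0$. Rotation by $\pi/2$ is an isometry that reverses the flow. Hence the same estimate holds in backward time for real $u$ with $\langle u,b\rangle=0$.

\begin{lemma}\label{l:straight}
Let $x\in Y$ and $v\in V\otimes\CC$, with $\norm{v}_x\le1/2$. There is a path in $Y$ starting at $x$ with periods $\Phi(x)+sv$, $0\le s\le1$. Its length is at most $2\norm{v}_x$.
\end{lemma}

\begin{proof}
As long as the path exists, its length $\ell(s)$ satisfies $\ell'\le e^{\ell}\norm{v}_x$ by \ref{F1}. Thus $\ell(s)\le-\log(1-\norm{v}_x)\le2\norm{v}_x$. By completeness the path extends to $s=1$.
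\end{proof}

\subsection{A closing lemma}

\begin{prop}\label{p:closing}
For each compact $K\subseteq M$ there are $T_0\ge10$, $\delta_0>0$ and $C>0$ with the following property. Let $0\le\delta\le\delta_0$, and let $(x_i,T_i)$, $i\in\Z/n\Z$, be segments with endpoints in $K$. Suppose that for every $i$,
\[
d(g_{T_i}x_i,x_{i+1})\le\delta\quad\text{and}\quad\max\{\tau_K(x_i,T_i),\tau_K(x_{i+1},T_{i+1})\}\ge T_0 .
\]
Let $L_i\ge1$ be such that every subsegment of $(x_i,T_i)$ of length $L_i$ spends time at least $1$ in $K$. Then there is a loop $P$ with $\bigl|\abs P-\sum_iT_i\bigr|\le Cn\delta$ such that, whenever $\abs f_\alpha<\infty$,
\begin{equation}\label{e:closing}
\Bigl|\int_Pf-\sum_i\int_{(x_i,T_i)}f\Bigr|\le C\delta^\alpha\norm f_{\alpha,K}\sum_iL_i .
\end{equation}
\end{prop}

Note that $L_i=T_i+1$ is always allowed, since there is then no such subsegment.

\begin{proof}
Put $T_0\coloneqq\max\{4T_K,10\}$. Lift the segments to $Y_1$, and index them by $\Z$, so that $x_{i+n}=\xi x_i$ for some $\xi\in\Gamma$ and $x_i^+\coloneqq g_{T_i}x_i$ is within $\delta$ of $x_{i+1}$. Write $\Phi(x_i)=a_i+\ii b_i$ and $\norm{\cdot}_i\coloneqq\norm{\cdot}_{x_i}$.

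All constants below depend only on $K$ and $\alpha$, and $\delta_0$ is taken small. By compactness, $\abs{\langle u,w\rangle}\le C\norm u_i\norm w_i$, and $\Phi$ is injective on a neighbourhood of uniform radius about each $x_i$. By \ref{F1}, the norms at $x_i^+$ and $x_{i+1}$ differ by a factor $1+O(\delta)$, and
\[
\norm{a_{i+1}-e^{T_i}a_i}_{i+1}+\norm{b_{i+1}-e^{-T_i}b_i}_{i+1}\le C\delta .
\]

\emph{Step 1: imaginary parts.} Put $r_i\coloneqq1$ if $\tau_K(x_i,T_i)\ge T_0$, and $r_i\coloneqq1/4$ otherwise. Let
\[
W_i\coloneqq\{w\in V:\langle a_i,w\rangle=0,\ \norm w_i\le r_i\}.
\]
For $w\in W_i$ define
\begin{align*}
\lambda_i(w)&\coloneqq\langle a_{i+1},e^{-T_i}(b_i+w)\rangle=1+\langle a_{i+1}-e^{T_i}a_i,\,e^{-T_i}(b_i+w)\rangle,\\
F_i(w)&\coloneqq\lambda_i(w)^{-1}e^{-T_i}(b_i+w)-b_{i+1}.
\end{align*}
Then $\lambda_i=1+O(\delta)$, with Lipschitz constant $O(\delta)$. Also $\langle a_{i+1},F_i(w)\rangle=0$ and $\norm{F_i(0)}_{i+1}\le C\delta$.

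By \ref{F2}, the map $F_i$ is $2$-Lipschitz. If $r_i=1$, it is $\frac18$-Lipschitz by \eqref{e:contract}. No two consecutive $r_i$ equal $1/4$. So $F_i$ is $\frac12$-Lipschitz for the norms $\norm\cdot_i/r_i$, and maps $W_i$ into $W_{i+1}$. The contraction principle on $\prod_{i\in\Z}W_i$ gives a unique sequence with $F_i(w_i)=w_{i+1}$. It satisfies $\norm{w_i}_i\le C\delta$, and by uniqueness it is $\xi$-equivariant. The vectors $b_i+w_i$ are positive multiples of one another.

\emph{Step 2: real parts.} Apply the same argument in backward time, based at the points $x_i^+$. It gives an equivariant sequence $u_i\in V$ with $\langle u_i,b_i\rangle=0$ and $\norm{e^{T_i}u_i}_{x_i^+}\le C\delta$, such that
\begin{equation}\label{e:real}
a_{i+1}+u_{i+1}=\lambda_i'e^{T_i}(a_i+u_i)\quad\text{for some real }\lambda_i'=1+O(\delta).
\end{equation}

\emph{Step 3: the loop.} For $0\le t\le T_i$ put $m_i(t)\coloneqq\min\{\tau_K(x_i,t),\tau_K(g_tx_i,T_i-t)\}$. By \eqref{e:contract} and its backward version,
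\[
\norm{e^tu_i+\ii e^{-t}w_i}_{g_tx_i}\le C\delta e^{-cm_i(t)},\qquad
\abs{\langle u_i,w_i\rangle}\le C\delta^2e^{-c\tau_K(x_i,T_i)} .
\]
Take the path of Lemma~\ref{l:straight} from $x_i$ in the direction $u_i+\ii w_i$. The area along it is $1+s^2\langle u_i,w_i\rangle$. Rescale the path to area one, and call its endpoint $y_i$. The image of this path under $g_t$ is the analogous path from $g_tx_i$ in the direction $e^tu_i+\ii e^{-t}w_i$. Scaling is an isometry and $\norm{\Phi(z)}_z=1$, so the rescaling adds at most $C\abs{\langle u_i,w_i\rangle}$ to the length. Hence
\begin{equation}\label{e:shadow}
d(g_ty_i,g_tx_i)\le C\delta e^{-cm_i(t)}\qquad(0\le t\le T_i).
\end{equation}

The real parts of the $\Phi(y_i)$ are positively proportional, so are the imaginary parts, and all the areas are one. By \eqref{e:real}, it follows that $\Phi(g_{T_i'}y_i)=\Phi(y_{i+1})$ for some $T_i'=T_i+O(\delta)$. Both points lie within $C\delta$ of $x_{i+1}$, so $g_{T_i'}y_i=y_{i+1}$. As $y_n=\xi y_0$, the orbit of $y_0$ projects to a loop $P$ of length $\sum_{i=0}^{n-1}T_i'$. This length is positive, since at least half of the $T_i$ are at least $T_0$.

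Finally, $m_i(t)\ge\lfloor\min\{t,T_i-t\}/L_i\rfloor$, so $\int_0^{T_i}e^{-c\alpha m_i(t)}\dd t\le CL_i$. Together with \eqref{e:shadow} and $T_i'=T_i+O(\delta)$, this gives \eqref{e:closing}.
\end{proof}

\begin{cor}[Cutting a loop]\label{c:cut}
After decreasing $\delta_0$, the following holds. Let $P\subseteq K$ be a loop. Suppose that the times $s,t$ divide it into arcs of lengths $\ell_1,\ell_2\ge T_0$, and that $\delta\coloneqq d(P(s),P(t))\le\delta_0$. Then there are loops $P_1,P_2$ with $\bigl|\abs{P_j}-\ell_j\bigr|\le1$ such that, whenever $\abs f_\alpha<\infty$,
\[
\Bigl|\int_{P_1}f+\int_{P_2}f-\int_Pf\Bigr|\le C\delta^\alpha\norm f_{\alpha,K}.
\]
\end{cor}

\begin{proof}
Apply Proposition~\ref{p:closing} to each arc, with $n=1$ and $L_i=1$.
\end{proof}

\begin{cor}[Closing an arbitrary segment]\label{c:segment}
Let $K$ be a ball and $\eta>0$. There is $C=C(K,\eta)$ with the following property. If $(x,T)$ has its endpoints in $K$, and all its excursions from $K$ have length at most $L$, then some loop $P$ satisfies
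\[
\bigl|\abs P-T\bigr|\le C\quad\text{and}\quad\Bigl|\int_Pf-\int_{(x,T)}f\Bigr|\le(C+\eta L)\norm f_{\alpha,K}
\quad\text{whenever }\abs f_\alpha<\infty .
\]
\end{cor}

\begin{proof}
We use Proposition~\ref{p:closing} for the closed $1$-neighbourhood $K^+$ of $K$, with a small $\delta\le\min\{\delta_0,1/2\}$. Note that $\norm f_{\alpha,K^+}\le2\norm f_{\alpha,K}$.

By \ref{F4}, we can cover $K$ by finitely many open balls of radius $\delta/3$, each meeting $K$ and centred at a recurrent point $z$. For each centre choose $T_z$ with $d(g_{T_z}z,z)<\delta/3$ and $\tau_{K^+}(z,T_z)\ge T_0$. Since $K$ is connected, a chain of distinct, successively intersecting members of the cover leads from $g_Tx$ to $x$. The corresponding segments $(z,T_z)$, together with $(x,T)$, satisfy the hypotheses of Proposition~\ref{p:closing}.

The added segments come from a fixed finite list. Their total length is therefore bounded, and their integrals and closing errors total at most $C(K,\delta)\norm f_{\alpha,K}$. For $(x,T)$ itself we may take $L_i=L+2$, because orbits have unit speed. Its closing error is at most $C(K)\delta^\alpha(L+2)\norm f_{\alpha,K}$. Choose $\delta$ with $C(K)\delta^\alpha\le\eta$.
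\end{proof}

\section{Maximizing measures and the gap at infinity}\label{s:max}

\begin{lemma}\label{l:periodic}
For $\phi\in\cP^\alpha$, the number $\beta(\phi)$ is finite and equals $\sup_PA_P(\phi)$, where $P$ runs over all loops.
\end{lemma}

\begin{proof}
Loops exist by Corollary~\ref{c:segment}, so $\beta(\phi)$ is finite. Let $\mu$ be ergodic with $\int\phi\dd\mu>-\infty$, and choose a ball $K$ with $\mu(K)>0$. For some $x\in K$ there are arbitrarily large $T$ with $g_Tx\in K$, and $T^{-1}\int_{(x,T)}\phi\to\int\phi\dd\mu$. Corollary~\ref{c:segment} with $L=T$ gives
\[
\sup_PA_P(\phi)\ge\int\phi\dd\mu-\eta\norm\phi_{\alpha,K}.
\]
Let $\eta\to0$ and use the ergodic decomposition.
\end{proof}

\begin{prop}\label{p:surgery}
Suppose that $\phi\in\cP^\alpha$ has a gap at infinity. Then there are $\zeta>0$ and a compact set $K_*$ such that the following hold for every $\psi$ in $\cU\coloneqq\{\phi+h:\norm h_\alpha\le\zeta\}$.
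\begin{enumerate}[label=\rm(\roman*)]
\item If $P\not\subseteq K_*$ is a loop with $A_P(\psi)\ge\beta(\phi)-2\zeta$, then some loop $P'$ has $\abs{P'}\le\abs P-1$ and $A_{P'}(\psi)>A_P(\psi)$.
\item Every $\mu\in\cM$ satisfies $\int\psi\dd\mu\le\beta(\psi)-2\zeta\mu(M\smallsetminus K_*)$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a compactly supported Lipschitz function $h_0$ and $\zeta>0$ with $\beta(\phi-h_0)=\beta(\phi)-8\zeta$. Let $K$ be a ball containing the support of $h_0$. For $\psi\in\cU$ we have $\abs{\beta(\psi)-\beta(\phi)}\le\zeta$, and
\begin{equation}\label{e:missK}
\int\psi\dd\mu\le\beta(\phi)-7\zeta\qquad\text{if }\mu\in\cM\text{ and }\mu(K)=0 .
\end{equation}

Let $a\in[\beta(\phi)-2\zeta,\beta(\phi)+\zeta]$. The functions $\psi-a$ and $\phi-h_0-\beta(\phi-h_0)$ are uniformly bounded in $\norm\cdot_{\alpha,K}$. So we can fix $\eta$ in Corollary~\ref{c:segment}, and then $C_1$, such that the error for all these functions is at most $C_1+\zeta L$, and the length changes by at most $C_1$.

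On an excursion from $K$ we have $h_0=0$. If its length is $\ell$, closing it up shows that the integral of $\phi-\beta(\phi-h_0)$ over it is at most $C_1+\zeta\ell$. Therefore
\begin{equation}\label{e:excursion}
\int_{\text{excursion}}(\psi-a)\le C_1-4\zeta\ell .
\end{equation}

Fix $L\ge\max\{2C_1/\zeta,C_1+1\}$, and let $K_*$ be the closed $L$-neighbourhood of $K$. Call an excursion \emph{long} if its length exceeds $L$. Call a segment a \emph{piece} if it has its endpoints in $K$ and contains no long excursion. Pieces lie in $K_*$. If a piece is closed up to a loop $P'$, then
\begin{equation}\label{e:piece}
\int_{\text{piece}}(\psi-a)\le\int_{P'}(\psi-a)+C_1+\zeta L .
\end{equation}
Adding \eqref{e:excursion}, a piece followed by a long excursion of length $\ell$ satisfies
\begin{equation}\label{e:pair}
\int_{\text{piece and excursion}}(\psi-a)\le\int_{P'}(\psi-a)-2\zeta\ell .
\end{equation}

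(i) By \eqref{e:missK}, the loop $P$ meets $K$. Since it leaves $K_*$, it is a cyclic concatenation of one or more pairs as in \eqref{e:pair}. Take $a=A_P(\psi)$ and sum over the pairs. The left-hand sides sum to zero, so some $P'$ has $\int_{P'}(\psi-a)>0$. Its length is at most $\abs P-L+C_1\le\abs P-1$.

(ii) We may assume that $\mu$ is ergodic, that $\psi$ is $\mu$-integrable and, by \eqref{e:missK}, that $\mu(K)>0$. Take $a=\beta(\psi)$, so that $\int_{P'}(\psi-a)\le0$ for every loop $P'$. A segment $(x,T)$ with endpoints in $K$ consists of pairs as in \eqref{e:pair} and one final piece. Hence
\[
\int_{(x,T)}(\psi-a)\le C_1+\zeta L-2\zeta\bigl(T-\tau_{K_*}(x,T)\bigr).
\]
Divide by $T$, and apply the ergodic theorem along the returns to $K$ of a typical $x\in K$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:A}]
Suppose that $\phi$ has a gap. The stated inequality is Proposition~\ref{p:surgery}(ii), and it forces every maximizing measure to be supported in $K_*$. By Lemma~\ref{l:periodic} and repeated use of Proposition~\ref{p:surgery}(i), there are loops $P_n\subseteq K_*$ with $A_{P_n}(\phi)\to\beta(\phi)$. Any weak$^*$ limit point of $\mu_{P_n}$ is maximizing.

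Conversely, suppose the inequality holds. Choose a compactly supported Lipschitz $h\ge0$ equal to $c$ on $K$. Then $\beta(\phi-h)\le\beta(\phi)-c$.
\end{proof}

\section{Typical periodic optimization}\label{s:TPO}

For a loop $O$ put
\[
\rho_O\coloneqq\min\{1,d(\cdot,O)\}^\alpha,\qquad\text{so that }\norm{\rho_O}_\alpha\le2 .
\]
The main step towards Theorem~\ref{t:B} is the following.

\begin{prop}\label{p:main}
Suppose that $\phi\in\cP^\alpha$ has a gap at infinity, and let $\epsilon>0$. Then there is a loop $O$ such that $\mu_O$ is maximizing for $\phi-2\epsilon\rho_O$.
\end{prop}

Until the end of Subsection~\ref{ss:induction}, fix such a $\phi$. Take $\zeta$, $\cU$, $K_*$ from Proposition~\ref{p:surgery}, and $T_0$, $\delta_0$ from Corollary~\ref{c:cut} for $K_*$. Constants $C,c$ depend only on these data, and in particular not on $\epsilon$ or $\gamma$. It suffices to treat $\epsilon\le\min\{1,\zeta/4\}$.

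\subsection{Penalising the period}

\begin{definition}
Let $\psi\in\cU$ and $\gamma>0$. A loop is \emph{$(\psi,\gamma)$-optimal} if it maximizes $A_P(\psi)-\gamma\log\abs P$ among all loops $P$.
\end{definition}

Optimal loops exist by \ref{F5}, because $\psi$ is bounded above. If $P$ is optimal, then for every loop $P_0$,
\begin{equation}\label{e:nearmax}
A_P(\psi)\ge A_{P_0}(\psi)-\gamma\log(\abs{P_0}/t_{\min}).
\end{equation}
Fix $P_0$ with $A_{P_0}(\phi)>\beta(\phi)-\zeta/2$. By \eqref{e:nearmax} there is $\gamma_0>0$ such that, for all $\psi\in\cU$ and $\gamma\le\gamma_0$, every $(\psi,\gamma)$-optimal loop satisfies
\begin{equation}\label{e:inK}
A_P(\psi)\ge\beta(\phi)-2\zeta,\qquad\text{and hence}\qquad P\subseteq K_* .
\end{equation}
The inclusion follows from Proposition~\ref{p:surgery}(i).

For $T\ge2$ and $0\le r\le T/2$, define
\[
\omega_T(r)\coloneqq r\log\frac T{\max\{r,1\}},\qquad\text{so that}\quad r\log2\le\omega_T(r)\le T .
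\]

\begin{lemma}[Separation]\label{l:separation}
There are $T_*\ge2$ and $c>0$ with the following property. Let $P$ be $(\psi,\gamma)$-optimal, where $\psi\in\cU$ and $\gamma\le\gamma_0$, and suppose that $T\coloneqq\abs P\ge T_*$. If $s,t$ are at distance $r$ in $\R/T\Z$, then
\[
d(P(s),P(t))^\alpha\ge c\gamma\,\omega_T(r).
\]
\end{lemma}

\begin{proof}
Write $\delta\coloneqq d(P(s),P(t))$. First suppose that $r\ge T_0$ and $\delta\le\delta_0$. Cut $P$ by Corollary~\ref{c:cut}, so that $0.9r\le\abs{P_1}\le1.1r$ and $\abs{P_2}<T$. Let $f\coloneqq\psi-A_P(\psi)$. Then $\int_Pf=0$, while optimality gives
\[
\int_{P_j}f\le-\gamma\abs{P_j}\log(T/\abs{P_j})\le0\qquad(j=1,2).
\]
It follows that
\begin{equation}\label{e:sep}
C\delta^\alpha\ge\gamma\abs{P_1}\log(T/\abs{P_1})\ge\tfrac12\gamma\,\omega_T(r).
\end{equation}

Cover $K_*$ by $N\ge3$ sets of diameter at most $\delta_0$, and put $T_*\coloneqq(N+1)T_0$. Among $N+1$ equally spaced times on $P$, two give points in the same set. Applying \eqref{e:sep} to them yields $\gamma T\le C$. Thus $\gamma\omega_T(r)\le C$ for all $r$, which proves the lemma when $\delta>\delta_0$.

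It remains to treat $0<r<T_0$, say $t=s+r$. Let $k\coloneqq\lceil T_0/r\rceil$, so that $T_0\le kr\le2T_0\le T/2$. By \ref{F2} and the triangle inequality,
\[
d(P(s),P(s+kr))\le ke^{2T_0}\delta\le C\delta/r .
\]
The cases already proved give $\delta^\alpha\ge cr^\alpha\gamma\log T$. Since $r<T_0$ and $\omega_T(r)\le r\log T$, the lemma follows.
\end{proof}

For each $\gamma\le\gamma_0$ choose a $(\phi,\gamma)$-optimal loop $O_\gamma$. Suppose that $\abs{O_\gamma}$ stays bounded along some sequence $\gamma\to0$. Then one loop occurs infinitely often, by \ref{F5}. By \eqref{e:nearmax} and Lemma~\ref{l:periodic} its measure is $\phi$-maximizing, and Proposition~\ref{p:main} follows.

We may therefore assume that $\abs{O_\gamma}\to\infty$ as $\gamma\to0$. From now on $\gamma$ is small, $\epsilon$ is fixed, and we write
\[
O\coloneqq O_\gamma,\qquad T\coloneqq\abs O,\qquad\rho\coloneqq\rho_O,\qquad\psi\coloneqq\phi-\epsilon\rho,\qquad\Delta\coloneqq\beta(\psi)-A_O(\phi).
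\]
Optimality of $O$ says that
\begin{equation}\label{e:Oopt}
A_P(\phi)-A_O(\phi)\le\gamma\log(\abs P/T)\qquad\text{for every loop }P.
\end{equation}
Since $K_*$ is bounded and contains $O$, we also have
\begin{equation}\label{e:drho}
d(x,O)^\alpha\le C\rho(x)\qquad\text{for }x\in K_* .
\end{equation}

\subsection{A packing argument}

\begin{lemma}\label{l:packing}
We have $\Delta/\gamma\to0$ as $\gamma\to0$.
\end{lemma}

\begin{proof}
For $s\in(0,1)$ choose a $(\psi,s\gamma)$-optimal loop $P=P_s$. Put $L=L(s)\coloneqq\log(\abs P/T)$ and $R\coloneqq A_P(\rho)$. The function
\[
v(s)\coloneqq\max_{P'}\bigl\{A_{P'}(\psi)-s\gamma\log(\abs{P'}/T)\bigr\}-A_O(\phi),\qquad s>0,
\]
is convex, and $-\gamma L(s)$ is a subgradient at $s\in(0,1)$. We have $v(1)=0$ by \eqref{e:Oopt}, and $v(s)\to\Delta$ as $s\to0$ by Lemma~\ref{l:periodic} and \ref{F5}. Hence
\begin{equation}\label{e:integral}
\Delta/\gamma=\int_0^1L(s)\dd s .
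\end{equation}

We now bound $L$. Optimality of $P$, followed by \eqref{e:Oopt}, gives
\[
A_P(\phi)-\epsilon R-s\gamma L\ge A_O(\phi)\ge A_P(\phi)-\gamma L .
\]
So $\epsilon R\le(1-s)\gamma L$. In particular $L\ge0$, so that $\abs P\ge T\ge T_*$, and $R\le\gamma L/\epsilon$.

Let $\lambda>1$. By Markov's inequality, the set $G\coloneqq\{t:\rho(P(t))\le\lambda R\}$ has measure at least $(1-1/\lambda)\abs P$. For $t\in G$ choose $\sigma(t)\in\R/T\Z$ such that $O(\sigma(t))$ is a point of $O$ nearest to $P(t)$. Divide $\R/T\Z$ into $\lceil T\rceil$ arcs of equal length.

Suppose that $t,t'\in G$, and that $\sigma(t),\sigma(t')$ lie in the same arc $I$. Let $u\coloneqq\sigma(t')-\sigma(t)\in[-1,1]$. Both $P(t+u)$ and $P(t')$ are close to $O(\sigma(t'))$: by \ref{F2}, \eqref{e:inK} and \eqref{e:drho},
\[
d(P(t+u),P(t'))^\alpha\le C\lambda R\le C\lambda\gamma L/\epsilon .
\]
Apply Lemma~\ref{l:separation} to $P$, whose penalty is $s\gamma$. It shows that $t'$ lies within distance
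\[
r_*\coloneqq\sup\bigl\{r\in[0,\abs P/2]:\omega_{\abs P}(r)\le C\lambda L/(\epsilon s)\bigr\}
\]
of $t+u$. Keeping $t$ fixed, we see that all $t'\in G$ with $\sigma(t')\in I$ lie in one arc of length at most $\abs I+2r_*$. Summing over $I$, the measure of $G$ is at most $T+2\lceil T\rceil r_*$. Therefore
\begin{equation}\label{e:packing}
(1-1/\lambda)e^L\le1+4r_* .
\end{equation}

Take $\lambda=2$ and use $\omega_{\abs P}(r)\ge r\log2$. This gives $e^L\le2+CL/(\epsilon s)$. As $L\le2e^{L/2}$, we obtain
\begin{equation}\label{e:majorant}
0\le L(s)\le2\log\bigl(C/(\epsilon s)\bigr).
\end{equation}
The right-hand side is integrable on $(0,1)$ and independent of $\gamma$.

Now fix $s$ and $\lambda$, and let $\gamma\to0$. By \eqref{e:majorant}, each $r$ in the definition of $r_*$ satisfies $\omega_{\abs P}(r)\le B$, for some $B\ge1$ independent of $\gamma$. This first gives $r\le2B$, and then $r\le B/\log(T/2B)$. So $r_*\to0$. As $\lambda$ is arbitrary, \eqref{e:packing} shows that $L(s)\to0$. The lemma follows from \eqref{e:integral} by dominated convergence.
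\end{proof}

\subsection{Induction on the period}\label{ss:induction}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Let $\theta(t)\coloneqq\epsilon t/(t+T)$, which increases from $0$ to $\epsilon$. We claim that, if $\gamma$ is small enough, then
\begin{equation}\label{e:claim}
A_P(\psi)-\theta(\abs P)A_P(\rho)\le A_O(\phi)\qquad\text{for every loop }P .
\end{equation}
This implies $A_P(\phi-2\epsilon\rho)\le A_O(\phi)=A_O(\phi-2\epsilon\rho)$, so the proposition follows by Lemma~\ref{l:periodic}.

Suppose that \eqref{e:claim} fails. By \ref{F5} there is a shortest loop $P$ violating it. We have $P\subseteq K_*$. Otherwise, since $A_O(\phi)\ge\beta(\phi)-2\zeta$, we could apply Proposition~\ref{p:surgery}(i) to $\psi-\theta(\abs P)\rho\in\cU$. As $\theta$ is increasing, the resulting shorter loop would also violate \eqref{e:claim}.

Put $R\coloneqq A_P(\rho)$. The failure of \eqref{e:claim} and \eqref{e:Oopt} give
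\begin{equation}\label{e:gain}
\epsilon R<\gamma\log(\abs P/T).
\end{equation}
Thus $\abs P>T$ and $\theta(\abs P)\ge\epsilon/2$. Since $A_P(\psi)\le\beta(\psi)$, the failure of \eqref{e:claim} also gives
\begin{equation}\label{e:Rsmall}
R\le2\Delta/\epsilon .
\end{equation}

We next count how many times $P$ travels round $O$. Let $n\coloneqq\lceil\abs P\rceil$ and $q\coloneqq\abs P/n\in[1/2,1]$. Put $t_k\coloneqq t_0+kq$ and $\rho_k\coloneqq\rho(P(t_k))$. By averaging, we can choose $t_0$ so that $\sum_{k=0}^{n-1}\rho_k\le nR$. Choose an $n$-periodic sequence $\sigma_k\in\R/T\Z$ such that $O(\sigma_k)$ is a point of $O$ nearest to $P(t_k)$, and write
\begin{equation}\label{e:jumps}
\sigma_{k+1}=\sigma_k+q+r_k,\qquad r_k\in(-T/2,T/2].
\end{equation}
By \ref{F2} and \eqref{e:drho}, we have $d(O(\sigma_{k+1}),O(\sigma_k+q))^\alpha\le C(\rho_k+\rho_{k+1})$. Lemma~\ref{l:separation}, applied to $O$, now yields
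\begin{equation}\label{e:jumpcost}
\sum_{k=0}^{n-1}\omega_T(\abs{r_k})\le C\abs PR/\gamma .
\end{equation}
Set $J\coloneqq\sum_{k=0}^{n-1}\abs{r_k}$. By \eqref{e:Rsmall} and \eqref{e:jumpcost},
\[
J\le\eta\abs P,\qquad\text{where }\eta\coloneqq\max\{1/T,\ C\Delta/(\epsilon\gamma)\}.
\]
The number $\eta$ does not depend on $P$, and $\eta\to0$ as $\gamma\to0$ by Lemma~\ref{l:packing}. Assume that $\eta\le1/100$. Summing \eqref{e:jumps} gives
\[
\abs P+\sum_{k=0}^{n-1}r_k=mT
\]
for an integer $m$. Since $0.99\abs P\le mT\le1.01\abs P$, we have $m\ge1$.

\smallskip
\emph{Case A: $m=1$.} Here $\abs P\le2T$ and $\abs P-T\le J$. Also $\max\{\abs{r_k},1\}\le2\eta T$, so $\omega_T(\abs{r_k})\ge\abs{r_k}\log(1/2\eta)$. By \eqref{e:gain} and \eqref{e:jumpcost},
\[
\epsilon R<\frac{\gamma J}T\le\frac{CR}{\log(1/2\eta)} .
\]
This is impossible for small $\gamma$.

\smallskip
\emph{Case B: $m\ge2$.} We shall cut $P$ into two loops of comparable lengths, with error at most $CR$. Lift the $\sigma_k$ to $\R/mT\Z$ so that \eqref{e:jumps} still holds. The lifted sequence is still $n$-periodic and winds once round this circle. Hence the arcs $[\sigma_k,\sigma_k+q+\abs{r_k}]$ cover it.

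Call $k$ \emph{good} if $\rho_k\le100R$. At most $n/100$ indices in a period are not good. Let $E$ be the union of the arcs $[\sigma_k,\sigma_k+q]$ over good $k$. Its complement has measure at most $J+\abs P/100<mT/2$. So $E$ meets its translate by $jT$, where $j\coloneqq\lfloor m/2\rfloor$. This gives good indices $k\le k'<k+n$ and $u\in[-1,1]$ with
\[
\sigma_{k'}\equiv\sigma_k+u+jT\pmod{mT}.
\]
Put $\ell\coloneqq t_{k'}-t_k-u\in[-1,\abs P+1]$. By \eqref{e:jumps},
\[
\ell\equiv jT-\sum_{k\le i<k'}r_i\pmod{mT}.
\]
Since $m/3\le j\le m/2$, the right-hand side lies in $[0.3\abs P,0.6\abs P]$. The two sides therefore differ by less than $mT$, so they are equal.

Thus the times $t_k+u$ and $t_{k'}$ divide $P$ into arcs with lengths between $0.3\abs P$ and $0.7\abs P$. As $O(\sigma_k+u)=O(\sigma_{k'})$ and both indices are good,
\[
d(P(t_k+u),P(t_{k'}))^\alpha\le CR .
\]
By \eqref{e:Rsmall} this tends to $0$ with $\gamma$. So Corollary~\ref{c:cut} applies, and gives loops $P_1,P_2$ of length at most $0.9\abs P$.

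Let $f\coloneqq\psi-\theta(0.9\abs P)\rho-A_O(\phi)$, so that $\norm f_{\alpha,K_*}\le C$. Both $P_1$ and $P_2$ satisfy \eqref{e:claim}, by minimality of $P$. Hence $\int_{P_1}f\le0$ and $\int_{P_2}f\le0$, and Corollary~\ref{c:cut} gives $\int_Pf\le CR$. On the other hand, $P$ violates \eqref{e:claim} and $\abs P>T$, so
\[
\int_Pf>\bigl(\theta(\abs P)-\theta(0.9\abs P)\bigr)\abs PR
=\frac{0.1\,\epsilon T\abs P^2R}{(\abs P+T)(0.9\abs P+T)}\ge\frac{\epsilon TR}{40}.
\]
Therefore $\epsilon TR<40CR$. This is impossible for small $\gamma$, because $T\to\infty$. Both cases are excluded, and \eqref{e:claim} is proved.
\end{proof}

\subsection{TPO for the Teichm\"uller flow}

We say that $\phi\in\cP^\alpha$ has the \emph{locking property} if there is a closed orbit $O$ such that $\mu_O$ is the unique maximizing measure of $\phi+f$ whenever $\norm f_\alpha$ is small enough.

\begin{thmBp}
Let $\phi\in\cP^\alpha$ and $\epsilon>0$. There is $h\in C_c^\infty(M)$ with $\norm h_\alpha<\epsilon$ such that $\phi+h$ has the locking property.
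\end{thmBp}

The locking property is open by definition, and each space in Theorem~\ref{t:B} contains $C^\infty_c(M)$. So Theorem~B$'$ implies Theorem~\ref{t:B}.

\begin{proof}[\bf Proof of Theorem B$'$]
Put $\epsilon_1\coloneqq\epsilon/40$. Choose a loop $P$ with $A_P(\phi)>\beta(\phi)-\epsilon_1$, and let $\chi_P$ be the function given by Lemma~\ref{l:smooth}. Then $\phi_1\coloneqq\phi+\epsilon_1\chi_P$ has a gap at infinity, because
\[
\beta(\phi_1)\ge A_P(\phi)+\epsilon_1>\beta(\phi)\ge\beta_\infty(\phi_1).
\]
By Proposition~\ref{p:main} there is a closed orbit $O$ with
\[
\int\phi_1\dd\nu\le A_O(\phi_1)+2\epsilon_1\int\rho_O\dd\nu\qquad\text{for all }\nu\in\cM .
\]
Put $\phi_2\coloneqq\phi_1+12\epsilon_1\chi_O$. By Lemma~\ref{l:smooth}, $\int\phi_2\dd\nu\le A_O(\phi_2)-\epsilon_1\int\rho_O\dd\nu$. For $f\in\Hol$, Lemma~\ref{l:lock} then gives
\[
\int(\phi_2+f)\dd\nu\le A_O(\phi_2+f)-(\epsilon_1-C_O\norm f_\alpha)\int\rho_O\dd\nu .
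\]
The last integral vanishes only for $\nu=\mu_O$. Hence $\phi_2$ has the locking property. The function $h\coloneqq\phi_2-\phi$ is smooth and compactly supported, and $\norm h_\alpha\le39\epsilon_1<\epsilon$.
\end{proof}

\subsection{Failure of prevalence}

Every invariant measure maximizes the zero function. By \ref{F4} and Theorem~\ref{t:A}, that function has no gap, so $\beta_\infty(0)=0$. It follows that $\beta_\infty$ is finite on $\Hol$ and $1$-Lipschitz for $\norm\cdot_\infty$. It is unchanged when we add a compactly supported Lipschitz function, and hence when we add a uniform limit of such functions.

Let $b_n\coloneqq\min\{1,\max\{0,n+1-d(o,\cdot)\}\}$. These functions are compactly supported and increase to $1$, and $\norm{b_n}_\alpha\le2$.

\begin{lemma}\label{l:removegap}
Let $f\in\Hol$ and $a>\beta(f)-\beta_\infty(f)$. Then $\beta(f-ab_n)$ decreases to $\beta_\infty(f)$.
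\end{lemma}

\begin{proof}
Subtracting a constant, assume that $\beta_\infty(f)=0$. The sequence is nonincreasing and nonnegative. Let $0<\eta<a-\beta(f)$. Choose a compactly supported Lipschitz $h$ with $\beta(f-h)\le\eta$, and a ball $K$ containing its support.

By Corollary~\ref{c:segment} there is $C$ with the following two properties. The integral of $f$ over a segment of length $t$ with endpoints in $K$ is at most $(\beta(f)+\eta)t+C\le at+C$. Its integral over an excursion from $K$ of length $\ell$ is at most $2\eta\ell+C$.

Put $L\coloneqq2C/\eta$, and take $n$ so large that $b_n=1$ on the closed $L$-neighbourhood of $K$. A loop missing $K$ has $(f-ab_n)$-average at most $\eta$. A loop on which $b_n=1$ has negative average. Any other loop splits into pieces and long excursions, as in the proof of Proposition~\ref{p:surgery}. Each piece, together with the next long excursion of length $\ell$, contributes at most $2C+2\eta\ell\le3\eta\ell$. By Lemma~\ref{l:periodic}, $\beta(f-ab_n)\le3\eta$.
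\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:C}]
Let $\cK\subseteq\Hol$ be compact and nonempty. Put $a_k\coloneqq2^{-k}(1+2\sup_{f\in\cK}\norm f_\infty)$. We construct compactly supported Lipschitz functions $F_k$, starting with $F_0=0$, such that
\begin{equation}\label{e:Fk}
\beta(f-F_k)<\beta_\infty(f)+a_k\qquad\text{for all }f\in\cK .
\end{equation}
Given $F_k$, Lemma~\ref{l:removegap} shows that $\beta(f-F_k-a_kb_n)$ decreases to $\beta_\infty(f)$ as $n\to\infty$. By Dini's theorem the convergence is uniform on $\cK$. So we can take $F_{k+1}\coloneqq F_k+a_kb_{n_k}$ for some large $n_k\ge k$.

The series $F\coloneqq\sum_ka_kb_{n_k}$ converges in $\Hol$, and $F>0$ everywhere. By \eqref{e:Fk}, $\beta(f-F)\le\beta_\infty(f)$ for $f\in\cK$. Hence, for every $\nu\in\cM$,
\[
\int(f-2F)\dd\nu<\beta_\infty(f)=\beta_\infty(f-2F)\le\beta(f-2F).
\]
So no member of $\cK-2F$ has a maximizing measure. Finally, a Borel set containing a translate of every compact set cannot be shy.
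\end{proof}

\appendix
\section{Periodic locking property}

Let $O$ be a closed orbit, parametrised as a loop of least period $T$, and write $\rho\coloneqq\rho_O$. Constants in this appendix may depend on $O$. The first lemma is a version for flows of an estimate from \cite[Remark~4.5]{YH99} and \cite{BZ15}.

\begin{lemma}\label{l:lock}
There is $C_O$ such that, for all $f\in\Hol$ and $\nu\in\cM$,
\[
\Bigl|\int f\dd\nu-A_O(f)\Bigr|\le C_O\norm f_\alpha\int\rho\dd\nu .
\]
\end{lemma}

\begin{proof}
We have $d(O(s),O(s+r))\ge cr$ for $0\le r\le T/2$. For $r\ge T/4$ this follows from compactness. For smaller $r>0$, choose an integer $k$ with $kr\in[T/4,T/2]$, and use $d(O(s),O(s+kr))\le ke^{T}d(O(s),O(s+r))$.

We may assume that $A_O(f)=0$. Then $U(s)\coloneqq\int_0^sf(O(t))\dd t$ is a function on $\R/T\Z$ with Lipschitz constant at most $\norm f_\infty$. Choose a Borel map $\sigma\colon M\to\R/T\Z$ such that $O(\sigma(x))$ is a point of $O$ nearest to $x$. We claim that
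\[
\Bigl|\int_0^1f(g_tx)\dd t-U(\sigma(g_1x))+U(\sigma(x))\Bigr|\le C\norm f_\alpha\,\rho(x).
\]
This is clear if $d(x,O)>e^{-2}$. Otherwise, by \ref{F2}, the integral is within $C\abs f_\alpha\rho(x)$ of $U(\sigma(x)+1)-U(\sigma(x))$. By the first paragraph, $\sigma(g_1x)$ is within $Cd(x,O)\le C\rho(x)$ of $\sigma(x)+1$. This proves the claim. Integrating it against $\nu$ proves the lemma.
\end{proof}

\begin{lemma}\label{l:smooth}
There is $\chi_O\in C_c^\infty(M)$ with $0\le\chi_O\le1$, $\chi_O=1$ on $O$ and $\norm{\chi_O}_\alpha\le3$, such that
\[
\int(1-\chi_O)\dd\nu\ge\frac14\int\rho\dd\nu\qquad\text{for all }\nu\in\cM .
\]
\end{lemma}

\begin{proof}
The preimage $\widetilde O$ of $O$ in $Y_1$ is a locally finite union of flow lines. At a point with periods $a+\ii b$, the space
\[
N\coloneqq\{u+\ii w:u,w\in V,\ \langle u,b\rangle=\langle a,w\rangle=0\}
\]
is an invariant complement to the flow direction. By \eqref{e:contract} and its backward version, with $K=O$,
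\[
\max\{\norm{Dg_tv},\norm{Dg_{-t}v}\}/\norm v\to\infty\qquad(t\to\infty),
\]
uniformly over nonzero $v\in N$ along $\widetilde O$.

Use the exponential map of a smooth $\Gamma$-invariant Riemannian metric to parametrise a tubular neighbourhood of $\widetilde O$ by $N$. For small $v$, the distance $d(\exp v,\widetilde O)$ is uniformly comparable to $\norm v$. For fixed $t$, the point $g_t(\exp v)$ is within $O(\norm v^2)$ of $\exp(Dg_tv)$. Choosing first $t$ large and then $\kappa\in(0,1)$ small, we obtain
\[
4\rho(x)\le\rho(g_tx)+\rho(g_{-t}x)\qquad\text{whenever }d(x,O)\le\kappa .
\]
Integrate over $\{d(\cdot,O)\le\kappa\}$ and use the invariance of $\nu$. This set carries at most half of $\int\rho\dd\nu$, so
\begin{equation}\label{e:half}
\int_{\{d(\cdot,O)>\kappa\}}\rho\dd\nu\ge\frac12\int\rho\dd\nu .
\end{equation}

Choose a smooth $2$-Lipschitz function $D$ on $M$ with $\abs{D-d(\cdot,O)}\le\kappa/8$. It is obtained in the usual way, by mollifying in small orbifold charts, averaging over the local groups and using a partition of unity. Let $\Theta$ be the convolution of
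\[
u\mapsto\min\{1,\max\{0,u-\kappa/4\}\}^\alpha
\]
with a smooth probability density supported in $[-\kappa/8,\kappa/8]$. Then $\Theta$ has $\alpha$-H\"older constant at most $1$, vanishes for $u\le\kappa/8$, and equals $1$ for $u\ge2$.

Put $\chi_O\coloneqq1-\Theta\circ D$. This function is smooth and compactly supported, takes values in $[0,1]$, equals $1$ on $O$, and has $\norm{\chi_O}_\alpha\le3$. If $d(x,O)>\kappa$, then
\[
1-\chi_O(x)\ge\min\{1,d(x,O)-\kappa/2\}^\alpha\ge\rho(x)/2 .
\]
The lemma follows from \eqref{e:half}.
\end{proof}

\end{document}
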